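\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\os}{\omega_{\mathsf s}}
\newcommand{\us}{u_{\mathsf s}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title{The exact threshold for propagation of singular vortices\\ in 2D inviscid incompressible fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which decreasing radial vortices $\M(|x|)\in L^p$, $p>1$, are carried by the 2D Euler flow up to a bounded remainder in every bounded background. They are exactly those for which $\M(z^2)-\M(z)$ is bounded. Every other vortex, including $\log\log(1/|x|)\log\log\log(1/|x|)$, $\log(1/|x|)$ and $|x|^{-\alpha}$, loses this form instantly under a generic continuous perturbation, without forcing. This proves the sharpness conjectured by Drivas, Elgindi and La. We obtain the corresponding characterization for remainders in each of the Yudovich spaces of their theorem.
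\end{abstract}

The vorticity of an ideal fluid in the plane solves
\begin{equation}\label{euler}
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=K[\omega]:=\nabla^\perp\Delta^{-1}\omega .
\end{equation}
Yudovich's theory \cite{Y95} provides a unique global solution for mildly unbounded vorticity, but does not describe it near a singular point. Drivas, Elgindi and La \cite[Theorem 3]{DEL} gave such a description for data
\begin{equation}\label{data}
\omega_0(x)=\M(|x|)+b_0(x)
\end{equation}
with a decreasing profile satisfying $z\log(1/z)|\M'(z)|\lesssim1$. If $b_0\in L^1\cap L^\infty$, they showed that
\begin{equation}\label{form}
\omega(x,t)=\M(|x-\phi_*(t)|)+b(x-\phi_*(t),t),
\end{equation}
with $b$ bounded in $L^1\cap L^\infty$ on finite time intervals. They proved the same for backgrounds and remainders in the Yudovich spaces $Y_{\log_k}$, where $\log_k$ is the $k$-fold logarithm. The strongest vortex covered is $\log_2(1/|x|)$. In \cite[Remark 4]{DEL} they conjectured that this is critical, and that already $\log_2(1/|x|)\log_3(1/|x|)$ can break down immediately. The obstacle they identify is that the vortex rotates the background, and so may destroy the strain that should deform it.

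We prove that this breakdown occurs, and find the exact condition for propagation. A special case of Theorem \ref{main} reads as follows. Let $\M\ge0$ be any nonincreasing profile supported in $(0,1]$, with $\M(|x|)\in L^p$ for some $p>1$. Then \eqref{form} holds with a bounded remainder for all $b_0\in L^1\cap L^\infty$ \emph{if and only if}
\begin{equation}\label{simple}
\sup_{0<z<1}\big(\M(z^2)-\M(z)\big)<\infty .
\end{equation}
If \eqref{simple} fails, then for a generic continuous $b_0$ there is no weak solution of this form on any interval $[0,T]$, whatever the path $\phi_*$. Such $b_0$ can be arbitrarily small and smooth away from the origin. Breakdown thus occurs for
\begin{itemize}
\item $\M(z)=\log_2(1/z)\log_3(1/z)$, for which the solution is global and unique;
\item $\M(z)=\log^\beta(1/z)$ with $\beta>0$, $\M(z)=z^{-\alpha}$ with $0<\alpha<2$, and every other profile which is not $O(\log_2(1/z))$;
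\item certain profiles diverging as slowly as one likes, for instance those with a jump of height $n$ at each radius of a very sparse sequence $z_n\to0$.
\end{itemize}

Sufficiency of \eqref{simple} follows quickly from \cite{DEL}. The new part is necessity, which rests on two mechanisms. For vortices weaker than $\log(1/|x|)$, we construct a background whose strain remains of order $\log(1/|x|)$ for a fixed time, as in the example of Bahouri and Chemin \cite{BC94}. The vortex destroys the odd symmetry which sustains that example. We replace symmetry by a fixed point argument, giving each particle the sign of the quadrant through which it is going to pass. For stronger vortices, rotation can dominate strain. A scaling limit then reduces \eqref{euler} to a system of nested ellipses, in which a spiral of small eccentricity unwinds and reaches arbitrarily large amplitude.

We mention the closest earlier work. Sharpness for linear transport is proved in \cite{DEL}. Jeon \cite{Jeon} studied which moduli of continuity of the remainder are preserved around the $\log_2$ vortex. Shikh Khalil \cite{SK} obtained norm inflation in BMO by letting a hyperbolic flow deform an oscillating radial function. There the radial part varies along the family of data and the strain decays quickly, whereas here the vortex is prescribed. Elgindi, Murray and Said \cite{EMS} propagated a class of odd, symmetric algebraic singularities for short time. Binz and Coiculescu \cite{BiC} determined in which weighted $L^q$ spaces, $1<q<\infty$, the linearization at a power-law vortex generates a group. Our expansion of the velocity is a version of those in \cite{KS,E16}, and the scaling limit in \S\ref{secstrong} is modeled on the effective system of Elgindi and Jeong \cite{EJ} for patches with corners.

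\section{The sharp condition for propagation}

Fix a nondecreasing $C^1$ function $\Theta:[0,\infty)\to[1,\infty)$ with $\Theta(0)=1$ and $(1+q)\Theta'(q)\le1$. Let $Y_\Theta$ be the space of functions on $\mathbb R^2$ with
\[
\|f\|_{Y_\Theta}:=\sup_{q\ge1}\|f\|_{L^q}/\Theta(q)<\infty .
\]
The choice $\Theta\equiv1$ gives $L^1\cap L^\infty$. The choices $\Theta_1(q)=1+\log(1+q)$ and $\Theta_{k+1}=1+\log\Theta_k$ give the spaces $Y_{\log_k}$ of \cite{DEL}. Let $\mathcal X_\Theta$ be the closure in $Y_\Theta$ of the continuous functions vanishing outside $B_1$. For $\Theta\equiv1$, all its elements are continuous.

We identify $\mathbb R^2$ with $\mathbb C$ and write
\[
x=e^{-s+i\theta},\qquad \ell(s):=s\Theta(s).
\]
Then $\Theta\le\ell'\le2\Theta$, and $\Theta(\lambda s)\le\Theta(s)+\log\lambda$ for $\lambda\ge1$. Also $\Theta(\lambda s)/\Theta(s)\to1$ as $s\to\infty$ for each $\lambda>0$. Since $\Theta(s)\le\Theta(q)+s/q$, the function $\Theta(s)\mathbf 1_{B_1}$ belongs to $Y_\Theta$.

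A \emph{profile} is a nonincreasing function $\M:(0,\infty)\to[0,\infty)$, zero on $(1,\infty)$, such that $\os:=\M(|\cdot|)\in L^p$ for some $1<p<\infty$. Put $\Omega(s):=\M(e^{-s})$. This function is nondecreasing, we take it right-continuous, and $\Omega(s)\lesssim e^{2s/p}$. The velocity of the vortex is
\[
\us(x)=iV(s)x,\qquad V(s)=\int_0^\infty e^{-2y}\,\Omega(s+y)\,\rmd y,\qquad 0\le V'=2V-\Omega\le 2V .
\]

A \emph{weak solution} is a family $\omega(t)$, bounded in $L^1\cap L^p$ and continuous in $t$ as a distribution, such that $\partial_t\omega+\curl\dv(u\otimes u)=0$ with $u=K[\omega]\in L^2_{loc}$. We say that $\M$ \emph{propagates in the background $b_0$ on $[0,T]$} if some weak solution with datum \eqref{data} has the form \eqref{form}, where $\sup_{t\le T}\|b(t)\|_{Y_\Theta}<\infty$ and $\phi_*:[0,T]\to\mathbb R^2$ is any map with $\phi_*(0)=0$.

\begin{theorem}[characterization of propagating vortices]\label{main}
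For any profile $\M$ and any $\Theta$ as above, the following are equivalent.
\begin{enumerate}
\item[(i)] The profile satisfies
\begin{equation}\label{cond}
\sup_{s\ge1}\frac{\Omega(se^{\Theta(s)})-\Omega(s)}{\Theta(s)}<\infty .
\end{equation}
\item[(ii)] There is a locally Lipschitz profile $\widetilde\M$ with $z\log(e/z)|\widetilde\M'(z)|\lesssim1$ on $(0,1)$ and $(\M-\widetilde\M)(|\cdot|)\in Y_\Theta$.
\item[(iii)] $\M$ propagates in every background $b_0\in Y_\Theta$, on every interval $[0,T]$.
\item[(iv)] The set of $b_0\in\mathcal X_\Theta$ in which $\M$ propagates on some interval $[0,T]$, $T>0$, is not meagre in $\mathcal X_\Theta$.
\end{enumerate}
\end{theorem}

For $\Theta\equiv1$, condition \eqref{cond} is equivalent to \eqref{simple}. For every $\Theta$, (ii) forces $\M(z)\lesssim\log_2(1/z)$ as $z\to0$.

For $N\in\mathbb N$, an \emph{$N$-solution} is a weak solution of the form \eqref{form} on $[0,1/N]$ with $\|b(t)\|_{Y_\Theta}\le N$. Let $\mathcal P_N$ be the set of $b_0\in\mathcal X_\Theta$ admitting one. A \emph{box} is a set
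\[
\big\{\bar b+\beta\ :\ \beta\text{ continuous with compact support in }\{s_*<s<\infty\},\ |\beta|\le\varepsilon\Theta(s)\big\},
\]
where $s_*\ge1$, $0<\varepsilon\le1$, and $\bar b\in\mathcal X_\Theta$ is continuous and constant on $\{s\ge s_*\}$. Every nonempty open subset of $\mathcal X_\Theta$ contains a box. Finally, we call $\M$ \emph{weak} if $\Omega(s)/\ell(s)\to0$ as $s\to\infty$, and \emph{strong} otherwise.

\begin{proof}[Proof of Theorem \ref{main}]
(i)$\Rightarrow$(ii). Let $s_1=1$ and $s_{n+1}=s_ne^{\Theta(s_n)}$. Let $\widetilde\Omega$ agree with $\Omega$ at these points, be affine in $\log s$ between them, and equal $s\Omega(1)$ on $[0,1]$. By \eqref{cond}, $(1+s)\widetilde\Omega'\lesssim1$ and $|\Omega-\widetilde\Omega|\lesssim\Theta$.

(ii)$\Rightarrow$(iii). We recall the argument of \cite{DEL}. Absorbing the difference in $b_0$, we may take $\M=\widetilde\M$. Suppose first that $\M$ is bounded. Then $\omega_0\in Y_\Theta$, and since $\int^\infty\rmd q/\ell(q)=\infty$, there is a global solution transported by its area-preserving flow \cite{Y95,CS}. Let $\phi_*$ be the trajectory of the origin. In the frame centered at $\phi_*$, the field $\us$ does not change $s$, so Lemma \ref{velocity} below gives $|\dot s|\lesssim\|b(t)\|_{Y_\Theta}(1+s)\Theta(s)$ for $s\ge0$. As $b+\Omega(s)$ is constant along trajectories, $b$ changes along them at a rate at most $C\|b(t)\|_{Y_\Theta}\Theta(s)\mathbf 1_{B_1}$. Area preservation and Gronwall's lemma give $\|b(t)\|_{Y_\Theta}\le e^{Ct}\|b_0\|_{Y_\Theta}$, with $C$ independent of $\sup\M$. For unbounded $\M$, apply this to $\min\{\M,n\}$ and pass to the limit as in the proof of Lemma \ref{structure}(c).

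(iii)$\Rightarrow$(iv) is Baire's theorem.

(iv)$\Rightarrow$(i). Suppose \eqref{cond} fails. Then $\os\notin Y_\Theta$, since otherwise monotonicity and \eqref{average} below would give $\Omega\lesssim\Theta$, and hence \eqref{cond}. The set in (iv) is $\bigcup_N\mathcal P_N$. Each $\mathcal P_N$ is closed by Lemma \ref{structure}(c), and contains no box by Theorems \ref{weak} and \ref{strong}. The union is therefore meagre.
\end{proof}

\begin{remark}[Regularity of the background]
If \eqref{cond} fails, breakdown is also generic in the Fr\'echet space $\mathcal X_\Theta\cap C^\infty(\mathbb R^2\setminus\{0\})$. Indeed, a nonempty open subset of this space contains the smooth elements of some box, so its closure in $\mathcal X_\Theta$ contains the box.
\end{remark}

\subsection{The flow near the center of a vortex}

Given a remainder $b$, define its velocity, its relative velocity and its strain by
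\[
v=K[b],\qquad w=v-v(0),\qquad \gamma(s)=\frac1{2\pi i}\int_0^s\!\!\int_0^{2\pi}b(e^{-s'+i\theta})\,e^{2i\theta}\,\rmd\theta\,\rmd s' .
\]

\begin{lemma}\label{velocity}
Let $\|b\|_{Y_\Theta}\le N$ and $0\le s'\le s$. If $|E|\le\pi e^{-2s}$ and $1\le q\le s+3$, then
\begin{equation}\label{average}
\Big(e^{2s}\int_E|b|^q\Big)^{1/q}\le CN\Theta(s).
\end{equation}
Moreover, for $|x|=e^{-s}$,
\begin{equation}\label{key}
|w(x)-\gamma(s)\bar x|\le CN\Theta(s)|x|,\qquad |\gamma(s)-\gamma(s')|\le CN\Theta(s)(1+s-s').
\end{equation}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Let $Q=s+3$. H\"older's inequality, $\|b\|_{L^Q}\le CN\Theta(s)$ and $e^{2s/Q}\le e^2$ give \eqref{average}. Summing over annuli gives the second bound in \eqref{key}. Since $v(x)=\frac i{2\pi}\int b(y)(\bar x-\bar y)^{-1}\rmd y$,
\[
w(x)-\gamma(s)\bar x=\frac i{2\pi}\int k(y)b(y)\,\rmd y+O(|x|\,\|b\|_{L^1}),\qquad k(y)=\frac{\bar x}{\bar y(\bar x-\bar y)}+\frac{\bar x}{\bar y^2}\mathbf 1_{|y|>|x|}.
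\]
For $|x|=1$ the kernel has two first order singularities and decays like $|y|^{-3}$, so it lies in $L^1\cap L^{3/2}$. By scaling, $\|k\|_{L^{Q'}}\le C|x|^{1-2/Q}\le C|x|$.
\end{proof}

Applying \eqref{key} at other base points shows that the bounded field $v$ has the Osgood modulus $CNr\,\ell(\log(1/r))$ for small $r$. For strong profiles we will work at the following scales.

\begin{lemma}\label{scales}
If $\M$ is strong, there are $c,C>0$ and $L=L_n\to\infty$ such that $\Lambda:=\Omega(L)$ satisfies
\[
\Lambda\ge c\,\ell(L),\qquad V(L+1)\le C\Lambda,\qquad \Omega(yL)\le\sqrt y\,\Lambda\quad\text{for }1/L\le y\le1 .
\]
\end{lemma}

\begin{proof}
Choose $s_n\to\infty$, $s_n\ge2$, with $\Omega(s_n)\ge c\,\ell(s_n)$, and fix $\max\{1,2/p\}<a<2$. Put $f_n(s)=(s/s_n)^{1/2}$ on $[1,s_n]$ and $f_n(s)=e^{a(s-s_n)}$ beyond. Then $\frac1{2s}\le f_n'/f_n\le a$ and $f_n\ge\ell/\ell(s_n)$. The function $\Omega/f_n$ is upper semicontinuous and tends to zero, so it attains its maximum on $[1,\infty)$ at some $L$. From $\Lambda\ge\Omega(s_n)f_n(L)$ we get $\Lambda\ge c\,\ell(L)$ and $\Lambda\ge c\sqrt{s_n}$, so $L\to\infty$. From $\Omega\le\Lambda f_n/f_n(L)$ we get the last inequality, and also $\Omega(L+y)\le e^{ay}\Lambda$ for $y\ge0$, which bounds $V(L+1)$.
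\end{proof}

From now on, constants may depend on $\M$ and $N$. We define $w^s$ and $w^\theta$ by $w/x=-w^s+iw^\theta$.

\begin{lemma}\label{structure}
Suppose $\os\notin Y_\Theta$.
\begin{enumerate}
\item[(a)] Every $N$-solution satisfies $\dot\phi_*(t)=v(0,t)$ and $\partial_tb+\dv((\us+w)b+w\os)=0$. Away from the origin this reads
\begin{equation}\label{polar}
\partial_tb+(\partial_s-2)(w^sb)+\partial_\theta\big((V+w^\theta)b\big)+w^s\,\Omega'=0,
\end{equation}
where $\Omega'$ is a measure.
\item[(b)] $|\gamma(s,t)-\gamma(s,t')|\le C\Theta(s)+C\ell(s)\big(\ell(s)+V(s)\big)|t-t'|$.
\item[(c)] A sequence of $N$-solutions whose data converge in $Y_\Theta$ has a subsequence converging weakly to an $N$-solution with the limiting datum, with locally uniform convergence of $w$.
\item[(d)] If $\M$ is weak, then $\us+w$ has an Osgood modulus depending only on $\M$, $\Theta$ and $N$, and $\os+b$ is transported by its flow. Each $b_0\in\mathcal P_N$ has only one $N$-solution.
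\end{enumerate}
\end{lemma}

\begin{proof}
The center $\phi_*(t)$ is the only point near which $\omega(t)$ fails to be in $Y_\Theta$. It is continuous in $t$. Indeed, if $t_n\to t$ and $\phi_*(t_n)$ stayed away from $\phi_*(t)$, then $\omega(t_n)$, and hence $\omega(t)$, would be bounded in $Y_\Theta$ near $\phi_*(t)$. It follows that $b$ is weakly continuous in time and $v$ is continuous.

(d) For weak $\M$ we have $V=o(\ell)$, and $|\nabla\us|\le CV$. Together with the Calder\'on--Zygmund inequality for $v$, this gives $\|\nabla u\|_{L^q}\le C\ell(q)$ for $q\ge2$. So $u$ is bounded and has the modulus $Cr\,\ell(\log(1/r))$. For a bounded Osgood field, solutions of the continuity equation that are bounded in $L^1$ are given by the flow \cite{AB08}. Thus $\omega$ is transported, and $\phi_*$ is the trajectory of the origin. In particular $\dot\phi_*=v(0,t)$.

Two $N$-solutions with the same datum in $\mathcal X_\Theta$ have compactly supported vorticities with equal integrals. So the difference of their velocities lies in $H^1\cap L^\infty$, and its squared $L^2$ norm satisfies $\dot E\le C\ell(q)E^{1-1/q}$ for all $q\ge2$. Taking $q=\log(1/E)$, as in \cite{Y95}, gives $E=0$.

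(a) Let $\M$ be strong, and let a tilde denote translation by $\phi_*(t)$. Mollifying $\os$ radially shows that $\us$ is a steady flow and that
\begin{equation}\label{lab}
\partial_t\omega+\dv(\tilde v\,\omega+\tilde u_{\mathsf s}\tilde b)=0 .
\end{equation}
With $L,\Lambda$ from Lemma \ref{scales}, put $\rho=e^{-L}$, $R=e^{L/4}$ and $h=1/(R\ell(L))$. Fix $t_0$ and solve $\dot z=\tilde v(z,t)$, $z(t_0)=\phi_*(t_0)$. Let $m(t)=(\omega(t)*\zeta_\rho)(z(t))$, where $\zeta_\rho$ is a standard mollifier supported in $B_\rho$. By \eqref{average}, $m(t_0)\ge\Lambda-C\Theta(L)$.

On $B_\rho(z)$ we have $|\tilde v-\dot z|\le C\rho\,\ell(L)$, and the mean of $|\omega|$ over this ball is at most $C\Lambda$. Also $|\us(x)|\le V(L)(\rho^2/|x|+|x|)$. Hence \eqref{lab} and \eqref{average} give
\[
|\dot m|\le CR\Lambda\Theta(L)\qquad\text{as long as }|z-\phi_*|\le2R\rho .
\]
When $|z-\phi_*|=2R\rho$, we have $m\le\Omega(3L/4)+C\Theta(L)\le\frac{\sqrt3}2\Lambda+C\Theta(L)$. Since $\Lambda\gg\Theta(L)$, for large $n$ this cannot happen before time $t_0+h$. As $R\rho/h\to0$, we conclude that
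\[
\phi_*(t)-\phi_*(t_0)-\int_{t_0}^tv(0,t')\,\rmd t'=o(h)\qquad\text{for }0\le t-t_0\le h,
\]
uniformly in $t_0$. Summing over consecutive intervals and letting $n\to\infty$ gives $\dot\phi_*=v(0,t)$. For both weak and strong profiles, the equation for $b$ is now \eqref{lab} in the moving frame.

(b) This is trivial for $s\le3$. Otherwise test \eqref{polar} with $\chi e^{2i\theta}$, where $\chi$ is a cutoff supported in $(0,s)$ and equal to $1$ on $[1,s-1]$. Then use \eqref{average}, \eqref{key} and $\Omega\le2V$.

(c) By (a), the remainders are equicontinuous in time as distributions. Along a subsequence they converge weakly in $L^q$, $1<q<\infty$, uniformly in $t$. The velocities $v$ then converge locally uniformly. The equations in (a) and the bound $N$ pass to the limit.
\end{proof}

\section{Breakdown of singular vortices}

It remains to show that $\mathcal P_N$ contains no box when \eqref{cond} fails. Both proofs are by contradiction, and constants may also depend on the box.

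\subsection{Breakdown of weak vortices}

\begin{theorem}[breakdown by sustained strain]\label{weak}
If $\M$ is weak and violates \eqref{cond}, then no $\mathcal P_N$ contains a box.
\end{theorem}

\begin{proof}
Suppose that $\mathcal P_N$ contains the box with parameters $\bar b,s_*,\varepsilon$. We will derive \eqref{cond}. Take a large integer $s_0$, any integer $L>s_0$, and set
\[
T=c_0/\ell(s_0),
\]
where $c_0$ is a small constant fixed in Step 2. Constants do not depend on $s_0$ or $L$. We write $\eta$ for any quantity which tends to zero as $s_0\to\infty$, uniformly in $L$, in $t$, and in the indices $j,k$ below.

\medskip\noindent\emph{Step 1: choice of the background.}
Let $0\le\chi\le1$ be continuous, compactly supported in $(s_*,\infty)$, and equal to $1$ on $[s_*+1,2L]$. For continuous $\beta$ with $|\beta|\le\varepsilon\chi\Theta$, let $X^\beta_t$ be the flow of $\us+w$ for the $N$-solution with background $\bar b+\beta$. With $H(y)=\max\{-1,\min\{1,y\}\}$, consider the equation
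\begin{equation}\label{fixed}
\beta(a)=\varepsilon\,(\chi\Theta)\big(\log(1/|a|)\big)\,H\big(e^{5L}\,\im a\,\re X_T^\beta(a)\big).
\end{equation}
By Lemma \ref{structure}(c,d), the right side depends continuously on $\beta$ in the uniform norm and ranges over an equicontinuous family. Schauder's theorem provides a solution $\beta$, which we fix. Let $a=(X^\beta_t)^{-1}(x)$ and $\sigma=\sigma(x,t)=\log(1/|a|)$. For each $t$ and almost every $x$,
\begin{equation}\label{transport}
b(x,t)=\Omega(\sigma)-\Omega(s)+\bar b(a)+\beta(a).
\end{equation}
By \eqref{key}, trajectories in $\{s\ge1\}$ satisfy
\begin{equation}\label{ode}
-\dot s+i\dot\theta=\gamma(s,t)e^{-2i\theta}+iV(s)+O(\Theta(s))=O(\ell(s)).
\end{equation}

Put $\delta=1/100$ and $\vartheta_j=\delta\,(2-(s_0/j)^{1/4})$. We prove by induction on the integers $s_0\le j\le L$ that
\begin{equation}\label{hyp}
\re\gamma(j,t)\ge\varepsilon\ell(j)/5,\qquad|\arg\gamma(j,t)|\le\vartheta_j\qquad\text{for all }t\in[0,T].
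\end{equation}

\medskip\noindent\emph{Step 2: the outer scales.}
By \eqref{ode}, a particle starting in $\{s_*+1\le s\le s_0\}$ moves by $O(c_0)$ in the variables $(s,\theta)$ up to time $T$. So in this region $\beta=\varepsilon\Theta(s)\sgn\sin2\theta$, except within an angle $O(c_0)$ of the axes. The function $\bar b$ contributes $O(1)$ to $\gamma(s_0,0)$. By Lemma \ref{structure}(b),
\[
\gamma(s_0,t)=\frac{2\varepsilon}\pi\int_0^{s_0}\Theta+O\big(c_0\ell(s_0)+\Theta(s_0)\big),
\]
with a constant independent of $c_0$. Since $\int_0^{s_0}\Theta\ge\ell(s_0)/2$, we can fix $c_0$ so that for large $s_0$
\begin{equation}\label{seed}
\re\gamma(s_0,t)\ge\varepsilon\ell(s_0)/4,\qquad|\arg\gamma(s_0,t)|\le\delta/2 .
\end{equation}
We also take $c_0$ so small that trajectories meeting $\{s\ge s_0\}$ stay in $\{s\ge s_0-1\}$ during $[0,T]$. Only such trajectories occur below. Now let $j\le L$ and assume \eqref{hyp} for the indices $s_0,\dots,j$.

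\medskip\noindent\emph{Step 3: the strain restricts the profile.}
By \eqref{key}, \eqref{hyp} and $V=o(\ell)$, in the region $s_0-1\le s\le j+3\sqrt j$ we have $|\arg\gamma|\le3\delta$, and \eqref{ode} takes the form
\begin{equation}\label{saddle}
\dot s=-A\cos(2\theta-\psi),\qquad\dot\theta=-A\sin(2\theta-\psi),\qquad c\,\ell(s)\le A\le C\ell(s),\quad|\psi|\le3\delta .
\end{equation}
Consider the double cones $\mathcal C=\{|\cos\theta|\le\frac12\}$ and $\mathcal C^\perp=\{|\sin\theta|\le\frac12\}$. Backward in time, $\mathcal C$ is invariant, and in it $s$ decreases at a rate at least $2c_1\ell(s)$, with $0<c_1\le1$. The same holds for $\mathcal C^\perp$ forward in time. Between the cones, $\theta$ moves from $\mathcal C$ towards $\mathcal C^\perp$ with speed at least $c\,\ell(s)$.

Let $I(s)=\int_1^s\rmd q/\ell(q)$, and define $s^-$ by $I(s^-)=I(s)-c_1T$. Take $s_0\le s\le j+2\sqrt j$. Every $x\in\mathcal C$ with $s\le\log(1/|x|)\le s+c_0c_1$ has $\sigma(x,T)\le s^-$. Averaging \eqref{transport} over these $x$ and using \eqref{average}, we obtain
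\begin{equation}\label{increment}
\Omega(s)-\Omega(s^-)\le C\Theta(s),\qquad s_0\le s\le j+2\sqrt j .
\end{equation}
Since $(I(s)-I(s_0))/T\le Cs_0\log(s/s_0)$, iteration gives
\[
\Omega(s)\le Cs_0\Theta(s)\big(1+\log(s/s_0)\big)\le C\ell(s)(s_0/s)^{3/4}
\]
in this range. We interpolate with $\Omega\le\eta\ell$, and use that $V(s)\le\Omega(s+\frac12\sqrt s)+1$ for large $s$. The result is
\begin{equation}\label{small}
\Omega(s)+V(s)+\sqrt s\,\Theta(s)\le\eta\,\ell(s)(s_0/s)^{1/2}\qquad\text{on }S:=[s_0-1,\,j+\sqrt j].
\end{equation}
Integration by parts then gives $\int_SV'/\ell\le\eta$.

\medskip\noindent\emph{Step 4: pairs of trajectories.}
Let two trajectories $(s,\theta)$ and $(s',\theta')$ stay in $\mathcal C\cap\{s\in S\}$ during $[0,t_1]$. We claim that $\Delta s=s-s'$ satisfies
\begin{equation}\label{pairs}
1+|\Delta s(t')|\le J\,(1+|\Delta s(t'')|)\quad\text{for all }t',t''\in[0,t_1],\qquad J=C(j/s_0)^{1/8}.
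\end{equation}
Take the angles modulo $\pi$ in $[\pi/3,2\pi/3]$, and put $\Delta\theta=\theta-\theta'$ and $\gamma=\gamma(s(t),t)$. By \eqref{ode} and \eqref{key},
\[
\frac{\rmd}{\rmd t}|\Delta\theta|\ge\frac23|\gamma||\Delta\theta|-\mathcal R,\qquad\Big|\frac{\rmd}{\rmd t}\Delta s\Big|\le2|\gamma||\Delta\theta|+\mathcal R,
\]
where $\mathcal R=|V(s)-V(s')|+C\Theta(j)(1+|\Delta s|)$. Hence the oscillation of $\Delta s$ on any time interval $Q$ is at most $\pi+4\int_Q\mathcal R$.

Let $D=\sup_Q|\Delta s|$. If a number $q$ lies between $s$ and $s'$, then one of them lies in $[q,q+D]$. Both are monotone with speed at least $c\,\ell(q)$ there, so this happens for a time at most $CD/\ell(q)$. Therefore
\[
\int_Q|V(s)-V(s')|\,\rmd t\le CD\int_SV'/\ell\le\eta D .
\]
If $|Q|\le c/\Theta(j)$, the oscillation is thus at most $5+D/2$, and $1+D\le C(1+\inf_Q|\Delta s|)$. We can cover $[0,t_1]$ by at most $1+CT\Theta(j)\le2+Cs_0^{-1}\log(j/s_0)$ such intervals. This proves \eqref{pairs}.

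\medskip\noindent\emph{Step 5: the vorticity on an annulus.}
Fix $t\in[0,T]$ and an integer $s_0\le k\le j$. On $\mathcal A_k=\{k\le s\le k+1\}$ we use the measure $\rmd s\,\rmd\theta$, which is comparable to normalized area. For $x\in\mathcal A_k$, let $d(x)$ be the least integer $d\ge1$ such that the trajectory through $(x,t)$ lies in $\mathcal C$ at time $t-d/\ell(k)$ and in $\mathcal C^\perp$ at time $t+d/\ell(k)$. A condition is void if its time falls outside $[0,T]$. Fix $c_2>0$ so that this trajectory stays in $\{|s-k|\le\sqrt k\}$ for $|t'-t|\le c_2\sqrt k/\ell(k)$. Then
\begin{equation}\label{tail}
|\{x\in\mathcal A_k:d(x)>d\}|\le Ce^{-cd}\qquad\text{for integers }0\le d\le c_2\sqrt k .
\end{equation}
Indeed, suppose the trajectory is outside $\mathcal C$ at time $t-d/\ell(k)\ge0$. Then it is outside $\mathcal C$ until time $t$, and it spends a time at most $C/\ell(k)$ between the cones. For the remaining time it is in $\mathcal C^\perp$, so $s\ge k+cd-C$ at time $t-d/\ell(k)$. By area preservation, such points have measure at most $Ce^{-cd}$. The forward condition is treated in the same way.

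Call $x$ \emph{good} if $d(x)\le c_2\sqrt k$. Its trajectory then stays in $\{s_0-1\le s\le k+\sqrt k\}$ throughout $[0,T]$. Put $\sigma_k=\sigma(ie^{-k},t)\le k$. We apply \eqref{pairs} with $t_1=t-d(x)/\ell(k)$, or just \eqref{ode} if this number is negative, and then with $t_1=t$. This gives
\begin{equation}\label{labels}
|\sigma(x,t)-\sigma_k|\le CJd(x)\ \text{ for good }x,\qquad|k-k'|\le J(1+|\sigma_k-\sigma_{k'}|).
\end{equation}
Since $|\frac{\rmd}{\rmd t}\Theta(s)|\le C\Theta(s)$ along trajectories, we also have $\Theta(\sigma_k)\ge(1-\eta)\Theta(k)$.

Next we determine $\beta(a)$. By \eqref{key}, \eqref{hyp} and \eqref{small}, as long as $|s-k|\le\sqrt k$ the angle in \eqref{saddle} satisfies
\[
|\psi|<\vartheta_k':=\vartheta_k+\eta(s_0/k)^{1/2}.
\]
Let $x$ be good and make an angle at least $\vartheta_k'/2$ with both axes. By \eqref{saddle}, its backward trajectory keeps an angle at least $\vartheta'_k/2$ with the horizontal axis down to time $t-d(x)/\ell(k)$. At earlier times it lies in $\mathcal C$. So $\im a$ has the sign of $\im x$, and $|\im a|\ge ce^{-2L}$. In the same way $\re X^\beta_T(a)$ has the sign of $\re x$ and obeys the same lower bound. The factor $H$ in \eqref{fixed} therefore equals $\sgn\sin2\theta$.

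On $\mathcal A_k$, let $h_k(x)$ be that factor within an angle $\vartheta_k/2$ of the axes, and $\sgn\sin2\theta$ elsewhere. Define $r_k$ by
\begin{equation}\label{split}
b(x,t)=\big[\Omega(\sigma_k)-\Omega(s)+\bar b(0)\big]+\varepsilon\Theta(\sigma_k)h_k(x)+r_k(x).
\end{equation}
Let $F=\Omega+\Theta$. By \eqref{transport}, at good points $|r_k|\le|F(\sigma)-F(\sigma_k)|$, apart from an additional term $2\Theta(k)$ on sectors of total angle $\eta(s_0/k)^{1/2}$. At the other points $|r_k|\le|b|+C\ell(k)$. By \eqref{average} and \eqref{tail}, these contribute at most $C\ell(k)e^{-c\sqrt k}\le\eta(s_0/k)^{1/2}$ to $\int_{\mathcal A_k}|r_k|$.

By \eqref{labels}, each number belongs to at most $CJ^2d$ of the intervals $[\sigma_k-CJd,\sigma_k+CJd]$. Since $F$ is nondecreasing, \eqref{tail} gives
\[
\sum_{k=s_0}^j\int_{\mathcal A_k\cap\{\text{good}\}}|F(\sigma)-F(\sigma_k)|\le C\sum_{d\ge1}e^{-cd}J^2d\,F(j+\sqrt j)\le CJ^2F(j+\sqrt j).
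\]
Combining these bounds with \eqref{small}, we find
\begin{equation}\label{errors}
\sum_{k=s_0}^j\int_{\mathcal A_k}|r_k|\le\eta\,\ell(j)(s_0/j)^{1/4}.
\end{equation}

\medskip\noindent\emph{Step 6: closing the induction.}
The bracket in \eqref{split} is radial and does not contribute to $\gamma$. The second term contributes
\[
\zeta_k=\frac{\varepsilon\Theta(\sigma_k)}{2\pi i}\int_{\mathcal A_k}h_ke^{2i\theta}\,\rmd s\,\rmd\theta,\qquad\re\zeta_k\ge\frac\varepsilon2\Theta(k).
\]
The key point is that $|\arg\zeta_k|\le\vartheta_k$, with no loss. To see this, let $h_*=\sgn\sin(2\theta-\vartheta_k)$. It equals $h_k$ outside the four sectors of half-angle $\vartheta_k/2$ about the axes. It is $-1$ on the horizontal sectors and $+1$ on the vertical ones. Thus $(h_k-h_*)\cos(2\theta-\vartheta_k)\ge0$, while $\int h_*\cos(2\theta-\vartheta_k)\,\rmd\theta=0$. This means that $\im(e^{-i\vartheta_k}\zeta_k)\le0$. The opposite bound is symmetric.

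By \eqref{errors},
\[
\gamma(j+1,t)=\gamma(s_0,t)+\sum_{k=s_0}^j\zeta_k+O\big(\eta\,\ell(j)(s_0/j)^{1/4}\big).
\]
Since $\ell(k+1)-\ell(k)\le2\Theta(k)$, \eqref{seed} gives the first inequality of \eqref{hyp} at $j+1$. For the second,
\[
\pm\im\big(e^{\mp i\vartheta_{j+1}}\gamma(j+1,t)\big)\le-c\,\ell(s_0)-c\sum_{k=s_0}^j\Theta(k)(\vartheta_{j+1}-\vartheta_k)+\eta\,\ell(j)(s_0/j)^{1/4}.
\]
For large $s_0$ the right side is negative. If $j\le4s_0$, the first term absorbs the error. If $j>4s_0$, the terms with $j/4\le k\le j/2$ do. This completes the induction.

We now fix $s_0$, and with it $T$. Inequality \eqref{increment} holds for $s_0\le s\le L$ with a constant independent of $L$, and hence for all $s\ge s_0$. We have $I(se^{\Theta(s)})-I(s)\le1$ and $\Theta(se^{\Theta(s)})\le2\Theta(s)$. So at most $1+1/(c_1T)$ applications of \eqref{increment} give \eqref{cond}, a contradiction.
\end{proof}

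\subsection{Breakdown of strong vortices}\label{secstrong}

For $\kappa>0$ and $\mu\in\mathbb C$ with $\kappa|\mu|<1$, put
\[
G(\mu,\theta)=-\frac1{2\kappa}\log\frac{|1-\kappa\mu e^{-2i\theta}|^2}{1-\kappa^2|\mu|^2}.
\]
For $\kappa=0$ all formulas are understood as limits, so that $G=\re(\mu e^{-2i\theta})$. We have
\begin{equation}\label{G}
\frac1{2\pi i}\int_0^{2\pi}Ge^{2i\theta}\,\rmd\theta=\frac\mu{2i},\qquad\max_\theta|G|=\frac1\kappa\operatorname{artanh}(\kappa|\mu|).
\end{equation}
The limiting dynamics will be governed by
\begin{equation}\label{model}
\partial_\tau\mu=i\lambda\mu+\Gamma-\kappa^2\mu^2\bar\Gamma,\qquad\Gamma(\lambda,\tau)=\frac1{2i}\int_0^\lambda\mu(\lambda',\tau)\,\rmd\lambda' .
\end{equation}
This is a continuum of nested Kirchhoff ellipses: $\kappa\mu(\lambda,\tau)$ describes the shape of the level curve on which the rescaled vorticity equals $\lambda$. For any continuous $\Gamma$, the first equation preserves the condition $\kappa|\mu|<1$, because
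\begin{equation}\label{disc}
\partial_\tau(1-\kappa^2|\mu|^2)=-2\kappa^2\re(\mu\bar\Gamma)\,(1-\kappa^2|\mu|^2).
\end{equation}

\begin{theorem}[breakdown by unwinding]\label{strong}
If $\M$ is strong, then no $\mathcal P_N$ contains a box.
\end{theorem}

\begin{proof}
Suppose that $\mathcal P_N$ contains the box with parameters $\bar b,s_*,\varepsilon$. Take $L=L_n$ and $\Lambda$ from Lemma \ref{scales}. Let $\chi_n$ be a smooth cutoff supported in $(0,L+1)$, equal to $1$ on $[1,L]$, with $|\chi_n'|\le2$. Along a subsequence, $\ell(L)/\Lambda\to\kappa\in[0,\infty)$, and the images of the measures $\chi_n\Omega'/\Lambda$ under $s\mapsto y=s/L$ converge weakly to a finite measure $\nu$ on $[0,1]$. Put $W(y)=\nu([0,y])$. Then
\begin{equation}\label{W}
W(y)\le\sqrt y\quad\text{for }y<1,\qquad W(1)\ge1 .
\end{equation}
By the formula for $V$ and Lemma \ref{scales}, $V(Ly)/\Lambda\to W(y)/2$ boundedly at continuity points $y\in(0,1)$ of $W$.

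\medskip\noindent\emph{Step 1: the scaling limit.}
Let $g_0(y,\theta)$ be any measurable function on $(0,1)\times\mathbb T$ with $|g_0|\le\varepsilon$. Choose continuous $g_0^n$, compactly supported in $\{s_*/L<y<1\}$, with $|g_0^n|\le\varepsilon$ and $g^n_0\to g_0$ almost everywhere. The backgrounds $\bar b+\Theta(s)g_0^n(s/L,\theta)$ lie in the box. For corresponding $N$-solutions $b^n$, with strains $\gamma^n$, set
\[
g^n(y,\theta,\tau)=\frac{b^n(e^{-Ly+i\theta},\tau/\Lambda)-\bar b(0)}{\Theta(L)},\qquad\Gamma^n(y,\tau)=\frac{\gamma^n(Ly,\tau/\Lambda)}{\ell(L)},
\]
for $0\le y\le1+1/L$ and $0\le\tau\le\Lambda/N$. At $\tau=0$ we have $g^n\to g_0$ boundedly almost everywhere. By \eqref{average}, $\limsup_n\sup_\tau\|g^n(\tau)\|_{L^q}\le C_*$ for every $q<\infty$, with $C_*$ independent of $q$ and $g_0$. By \eqref{key} and Lemma \ref{structure}(b),
\[
|\Gamma^n(y,\tau)-\Gamma^n(y',\tau')|\le C\big(1/L+|y-y'|+|\tau-\tau'|\big).
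\]
Along a further subsequence, $g^n\to g$ weakly and $\Gamma^n\to\Gamma$ locally uniformly. The function $\Gamma$ is Lipschitz, and on $\{\tau\ge0\}$
\begin{equation}\label{limitbound}
|g|\le C_*,\qquad\Gamma(y,\tau)=\frac1{2\pi i}\int_0^y\!\!\int_0^{2\pi}g\,e^{2i\theta}\,\rmd\theta\,\rmd y'.
\end{equation}

Equation \eqref{polar} also holds for $b^n-\bar b(0)$, since $\us+w$ is divergence free. We test it with $\chi_n(s)\varphi(s/L,\theta,\Lambda t)/\ell(L)$, where $\varphi\in C_c^\infty(\mathbb R\times\mathbb T\times[0,\infty))$. The term containing $\partial_s$ is $O(\Theta(L)/\Lambda)$ and disappears. In the other terms, \eqref{key} gives $(-w^s+iw^\theta)/\ell(L)=\Gamma^ne^{-2i\theta}+O(1/L)$. Define
\[
U=W(y)/2+\kappa\im(\Gamma e^{-2i\theta}).
\]
Then $(V+w^\theta)/\Lambda\to U$ and $2w^s/\Lambda\to\partial_\theta U$, and we obtain
\begin{equation}\label{limit}
\partial_\tau g+U\partial_\theta g=\re(\Gamma e^{-2i\theta})\,\nu,\qquad g|_{\tau=0}=g_0 .
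\end{equation}
This holds weakly, with test functions that need not vanish at $y=1$.

\medskip\noindent\emph{Step 2: regularity of $W$.}
Take $g_0=\varepsilon\sin2\theta$, so that $\Gamma(y,0)=\varepsilon y/2$. Given $y_0>0$, we have $\re\Gamma\ge\varepsilon y_0/4$ for $y\ge y_0$ and $\tau\le cy_0$. Test \eqref{limit} with $f(y)\psi(\tau)\cos2\theta$, where $f\ge0$ is supported in $\{y\ge y_0\}$ and $\psi\ge0$ is a fixed bump in $(0,cy_0)$. This gives $\int f\,\rmd\nu\le C(y_0)\int_0^1f\,\rmd y$.

Together with \eqref{W}, this shows that $W$ is absolutely continuous on $[0,1]$ and Lipschitz away from $0$, with $W(0)=0$ and $W(1)=1$. Recall that $W$ does not depend on $g_0$. Fix a point of differentiability $y_*\in(0,1)$ with $W'(y_*)>0$, and let $\lambda_*=W(y_*)>0$.

\medskip\noindent\emph{Step 3: reduction to ellipses.}
Let $\mu$ be the solution of \eqref{model} given by Lemma \ref{spiral} below, with $M>2C_*/W'(y_*)$ and $\varepsilon'$ small. Take
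\[
g_0=W'(y)\,G\big(\mu(W(y),0),\theta\big)\quad\text{for }y\le y_*,\qquad g_0=0\quad\text{for }y>y_* .
\]
Since $W'$ is bounded where $W\ge\lambda_*/2$, we can choose $\varepsilon'$ so that $|g_0|\le\varepsilon$. Let $g,\Gamma$ be the limits from Step 1. With this $\Gamma$, define $m(y,\tau)$ for $y\le y_*$ by
\[
\partial_\tau m=iWm+\Gamma-\kappa^2m^2\bar\Gamma,\qquad m(y,0)=\mu(W(y),0).
\]
We claim that
\begin{equation}\label{ellipse}
(\partial_\tau+U\partial_\theta)\,G(m,\theta)=\re(\Gamma e^{-2i\theta}).
\end{equation}
For $\kappa=0$ this is immediate. For $\kappa>0$, consider the linear flow $\dot x=\frac i2Wx+\kappa\Gamma\bar x$. Its angular velocity is $U$, and $\frac{\rmd}{\rmd\tau}\log|x|=\kappa\re(\Gamma e^{-2i\theta})$. A direct computation gives
\[
\frac{\rmd}{\rmd\tau}(x-\kappa m\bar x)=\Big(\frac i2W-\kappa^2m\bar\Gamma\Big)(x-\kappa m\bar x).
\]
By \eqref{disc}, the quantity $|x-\kappa m\bar x|^2/(1-\kappa^2|m|^2)=|x|^2e^{-2\kappa G}$ is conserved, which is \eqref{ellipse}.

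For almost every $y$, \eqref{limit} is a transport equation on the circle with a Lipschitz coefficient. Its bounded solution is unique, so $g=W'G(m,\theta)$ for $y\le y_*$. By \eqref{G} and \eqref{limitbound}, $\Gamma=\frac1{2i}\int_0^ymW'\,\rmd y'$. Thus $m(y,\tau)$ and $\mu(W(y),\tau)$ are bounded solutions of the same closed system on $[0,y_*]\times[0,\tau_*]$, with the same data. They coincide by Gronwall's lemma.

Every left neighborhood of $y_*$ contains a set of positive measure on which $W'\ge W'(y_*)/2$. Since $\mu$ is continuous at $(\lambda_*,\tau_*)$, we get $\|g\|_{L^\infty}\ge MW'(y_*)/2>C_*$. This contradicts \eqref{limitbound}.
\end{proof}

It remains to show that \eqref{model} amplifies small data. The solution below is a localized spiral which is unwound by the differential rotation, in the spirit of the Orr mechanism. For the logarithmic vortex it is a logarithmic spiral; compare \cite{JS}.

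\begin{lemma}\label{spiral}
Let $\kappa\ge0$ and $\lambda_*,\varepsilon',M>0$. There are $\tau_*>0$ and a bounded solution $\mu$ of \eqref{model} on $[0,\lambda_*]\times[0,\tau_*]$, with $\kappa|\mu|<1$, which vanishes for $\lambda<\lambda_*/2$, is continuous for $\lambda\ge\lambda_*/2$, and satisfies
\[
|\mu(\cdot,0)|\le\varepsilon',\qquad\max_\theta|G(\mu(\lambda_*,\tau_*),\theta)|>M .
\]
\end{lemma}

\begin{proof}
We first solve \eqref{model} on the half-line $\lambda\le0$, with the integral taken from $-\infty$. We work on $0\le\tau\le1-\delta$, where $\delta\in(0,1)$ is so small that $\kappa^{-1}\operatorname{arsinh}(\kappa\varepsilon'/\sqrt\delta)>M$. The substitution $\mu=e^{-i(1-\tau)\lambda}\rho$ gives
\begin{equation}\label{rho}
\partial_\tau\rho=\mathcal H\rho-\kappa^2\rho^2(\mathcal H\rho)^*,\qquad\mathcal H\rho(\lambda)=\frac1{2i}\int_0^\infty e^{i(1-\tau)y}\rho(\lambda-y)\,\rmd y,
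\end{equation}
where $f^*(\lambda)=\overline{f(\bar\lambda)}$. For a small parameter $\xi>0$, let
\[
\rho_{\rm app}=\frac z{\sqrt{1-\tau+\kappa^2z^2}},\qquad z=\varepsilon'e^{\xi\lambda},\qquad\text{so that}\qquad\partial_\tau\rho_{\rm app}=\frac{\rho_{\rm app}-\kappa^2\rho_{\rm app}^3}{2(1-\tau)} .
\]

Consider the closed sector $D=\{-re^{i\psi}:r\ge0,\ |\psi|\le\alpha\}$. At points of $D$ where $\re z^2<0$, we have $|z|^2\le\varepsilon'^2e^{-\pi/(2\tan\alpha)}$. We can therefore fix a small $\alpha>0$, independent of $\xi$, such that $\re(1-\tau+\kappa^2z^2)\ge\delta/2$ on $D$.

We solve \eqref{rho} in the Banach algebra of functions continuous on $D$ and holomorphic inside, with norm $\|\rho\|=\sup_D|e^{-\xi\lambda}\rho|$. There we define $\mathcal H$ by integrating along the ray $\arg y=\alpha$. By Cauchy's theorem this agrees with \eqref{rho} for real $\lambda$. We have
\[
\|\mathcal H\|\le\frac1{2\delta\sin\alpha},\qquad\|\rho_{\rm app}\|\le C,\qquad\|\partial_\lambda\rho_{\rm app}\|\le C\xi,\qquad\rho_{\rm app}^*=\rho_{\rm app},
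\]
with $C$ independent of $\xi$. Integration by parts gives
\[
\mathcal H\rho_{\rm app}=\frac{\rho_{\rm app}}{2(1-\tau)}+\frac{\mathcal H\partial_\lambda\rho_{\rm app}}{i(1-\tau)} .
\]
So $\rho_{\rm app}$ solves \eqref{rho} up to an error of norm $O(\xi)$. For small $\xi$, the solution $\rho$ with the same initial value exists on $[0,1-\delta]$, and $\|\rho-\rho_{\rm app}\|\le C\xi$. By \eqref{G} and the choice of $\delta$, we can fix $\xi$ so that $\max_\theta|G(\mu(0,1-\delta),\theta)|>M$. On the half-line, $|\mu|\le Ce^{\xi\lambda}$, and initially $|\mu|\le\varepsilon'$ and $\kappa|\mu|<1$.

Next let $\mu_R$ solve \eqref{model} on $[-R,0]$, with the same initial value and with the integral taken from $-R$. It exists for all time by \eqref{disc}. The modulus $E=|\mu-\mu_R|$ satisfies
\[
\partial_\tau E\le CE+C\int_{-R}^\lambda E\,\rmd\lambda'+Ce^{-\xi R},\qquad E|_{\tau=0}=0,
\]
with $C$ independent of $R$. Gronwall's lemma for $\sup_\lambda e^{-\xi(\lambda+R)/2}E$ gives $E\le Ce^{-\xi R/2}$. For large $R$, therefore, $\max_\theta|G(\mu_R(0,1-\delta),\theta)|>M$.

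Finally, the function $\hat\mu(\lambda,\tau)=e^{2iR\tau}\mu_R(\lambda-2R,\tau)$, extended by zero to $\lambda<R$, solves \eqref{model} on $[0,2R]$. With $k=2R/\lambda_*$, the function $\hat\mu(k\lambda,\tau/k)$ is the required solution, and $\tau_*=k(1-\delta)$.
\end{proof}

\begin{remark}[What is not decided]
Breakdown here means that the remainder cannot stay bounded on any interval $[0,T]$. We do not show that it is unbounded at each fixed positive time. Theorem \ref{main} gives a residual set of backgrounds, and does not decide whether the particular background $\sgn(x_1)\sgn(x_2)$, suggested as a candidate in \cite{DEL}, also causes breakdown. The proof of necessity uses monotonicity of the profile, and Lemma \ref{scales} uses $p>1$. Oscillating profiles, and merely integrable ones such as $z^{-2}\log^{-2}(1/z)$, are not covered.
\end{remark}

\end{document}
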